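\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\J}{\mathfrak J}
\newcommand{\W}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Reg}{\mathcal R}
\newcommand{\dist}{\mathbf d}
\newcommand{\sx}{\mathsf x}
\newcommand{\eps}{\varepsilon}

\title{Exact coarse correlated equilibria and sharp approximation rates for mean field games in open loop strategies}
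\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the coarse correlated equilibria of symmetric $N$-player stochastic differential games in $\R^d$ with the coarse correlated solutions of their mean field limit. Campi, Cannerozzi and Fischer proved that every such solution induces $\eps_N$-equilibria with $\eps_N\to0$. Under their standing assumptions, we obtain $\eps_N=O(N^{-1/\max(d,4)})$, up to a logarithm when $d=4$, and show that no construction achieves a better exponent. We prove the converse, with the same rate, for arbitrary $N$-player equilibria. If commitment is strictly better than deviation for at least one consistent correlated flow, then one can take $\eps_N=0$: exact equilibria exist for large $N$, and their outcomes converge in Hausdorff distance to those of the mean field game. Without this condition, exact equilibria may fail to exist for every $N$.
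\end{abstract}

\section{Introduction}

In a coarse correlated equilibrium (CCE), a mediator draws a strategy profile at random, and no player gains by leaving the scheme before the draw \cite{MV}. This paper determines how accurately the CCEs of a large symmetric stochastic differential game are described by its mean field limit.

Mean field games (MFGs) originate in \cite{HMC,LL}. For Nash equilibria, their link with finite games has two sides. Solutions of the limit game yield approximate equilibria, and approximate equilibria accumulate at suitably weak solutions; see \cite{Fischer,Lacker} for open loop strategies.

Correlation devices entered the theory through models with discrete time and finitely many states \cite{BCF,CF,Muller}. In continuous time, Campi, Cannerozzi and Fischer \cite{CCF} defined coarse correlated solutions of the MFG and proved their existence under a convexity assumption. Their approximation result \cite[Theorem 5.1]{CCF} states that each solution induces $\eps_N$-CCEs of the $N$-player games with $\eps_N\to0$. It provides no rate, no converse and no exact equilibria. Later work treats linear quadratic games \cite{CCC} and the selection and learning of solutions in the limit game \cite{CCT}.

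We keep the model and the standing assumptions of \cite{CCF}, and set
\begin{equation}\label{eq:rate}
r_N=\begin{cases}N^{-1/4},&d\le3,\\ N^{-1/4}\log^{1/4}(1+N),&d=4,\\ N^{-1/d},&d\ge5.\end{cases}
\end{equation}
By the \emph{outcome} of a recommendation we mean the law of the flow of measures together with the expected cost. We prove the following.
\begin{itemize}[label=--]
\item Every coarse correlated solution induces a $Cr_N$-CCE whose outcome is within $Cr_N$ of its own. Conversely, every $\eps$-CCE, symmetric or not, is within $Cr_N$ of an $(\eps+Cr_N)$-solution (Theorem \ref{thm:main}). No convexity, monotonicity or differentiability is needed.
\item Let $v$ be the largest margin by which commitment can beat all deviations in the MFG. If $v>0$, then every solution is approximated by \emph{exact} CCEs, and the two sets of equilibrium outcomes are at Hausdorff distance at most $Cr_N/v$ (Theorem \ref{thm:exact}).
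\item The exponent of $r_N$ is optimal in each dimension, among all sequences of approximate CCEs converging to a given solution (Theorem \ref{thm:lower}).
\item The condition $v>0$ cannot be dropped. Some games satisfying all assumptions of \cite{CCF}, convexity included, have no exact CCE for any $N\ge2$ (Theorem \ref{thm:none}).
\end{itemize}
The bound on $\eps_N$ is optimal up to a constant for $d\ge5$. For $d\le3$ our lower bound misses it by an arbitrarily small power of $\log N$, and for $d=4$ by $\log^{1/4}N$.

The direct half of Theorem \ref{thm:main} is the construction of \cite{CCF}, combined with an estimate for empirical measures of the type proved by Fournier and Guillin \cite{FG}. The converse is harder, since each strategy may depend on the noises of all players and no conditional independence is available. We let the mean field mediator simulate a whole play of the $N$-player game, and ask the representative player to imitate a nearby simulated player, reselected by optimal transport along a time grid. This is the \emph{recoupled shadow flow} of Munoz \cite{Munoz}, who introduced it for mean field control on the torus and estimated it in the $1$-Wasserstein distance by a Duhamel formula. Here the coefficients are Lipschitz only for the $2$-Wasserstein distance, which is not a dual norm, and the drift is unbounded. We adapt the argument by means of test functions with Lipschitz gradient. They are related to the comparison of Wasserstein and Zolotarev distances in \cite{BB}, but we also need their gradient to be small in $L^2$. A second difficulty is specific to games: the simulated flow depends on the noise of the player who deviates. We handle it with a law of large numbers that is uniform over flows.

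The paper proceeds as follows. Section \ref{sec:not} fixes notations and assumptions, and Sections \ref{sec:N} and \ref{sec:mf} recall the two games. Approximate and exact equilibria are studied in Sections \ref{sec:approx} and \ref{sec:exact}. Section \ref{sec:ex} contains the two counterexamples. The technical estimates are proved in the Appendix.

\section{Notations and standing assumptions}\label{sec:not}

We write $\cP^p$ for the probability measures on $\R^d$ with finite $p$-th moment, $\W$ for the $2$-Wasserstein distance, $|m|_2=\W(m,\delta_0)$ and $\langle\varphi,m\rangle=\int\varphi\,dm$. A \emph{flow} is a Borel map $m:[0,T]\to\cP^2$ with $\|m\|=\sup_t|m_t|_2<\infty$. The space $\mathcal C(\cP^2)$ of continuous flows carries the uniform distance.

The data are a horizon $T$, an action set $A$, an initial law $\nu$, and functions $(b,f):[0,T]\times\R^d\times\cP^2\times A\to\R^d\times\R$ and $g:\R^d\times\cP^2\to\R$. The following assumptions, taken from \cite{CCF}, always hold.

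\medskip\noindent\textbf{Assumptions A.}
\begin{enumerate}[label=(A.\arabic*),nosep]
\item $A$ is a compact subset of a Euclidean space.
\item $\nu\in\cP^p$ for some $p>4$.
\item $b$, $f$ and $g$ are Borel measurable.
\item $b$ is Lipschitz in $(x,m,a)$, uniformly in $t$.
\item $t\mapsto(b,f)(t,0,\delta_0,a_0)$ is bounded for some $a_0\in A$.
\item For some $L$, the difference $|(f,g)(t,x,m,a)-(f,g)(t,x',m',a')|$ is at most
\[L\,(1+|x|+|x'|+|m|_2+|m'|_2)\,(|x-x'|+\W(m,m')+|a-a'|).\]
\end{enumerate}
The existence theorem \cite[Theorem 6.1]{CCF} also requires the next condition. We impose it only where stated.

\medskip\noindent\textbf{Assumption B.} For all $(t,x,m)$, the set $\{(b(t,x,m,a),z):a\in A,\ z\ge f(t,x,m,a)\}$ is closed and convex.

\medskip
Positive constants $C,c$ depend only on the data and may change from line to line. The sequence $r_N\le1$ is decreasing, $N^{1/4}r_N$ is nondecreasing, $r_N\le2r_{2N}$ and $r_N^{-d}\le CN$.

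A \emph{noise} is a pair $\zeta=(\xi,W)$, where $\xi$ has law $\nu$ and $W$ is an independent $d$-dimensional Brownian motion. Put $w=1+|\xi|+\sup_t|W_t|\in L^p$. For a flow $m$ and a Borel path $a:[0,T]\to A$, define $\sx=\sx(m,\zeta,a)$ and the pathwise cost $F$ by
\[
\sx_t=\xi+\int_0^tb(s,\sx_s,m_s,a_s)ds+W_t,\qquad F(m,\zeta,a)=\int_0^Tf(t,\sx_t,m_t,a_t)dt+g(\sx_T,m_T).
\]
Gronwall's lemma and (A.6) give
\begin{gather}
|\sx_t(m,\zeta,a)|\le Cw+C\int_0^t|m_s|_2ds,\qquad|\sx_t(m,\zeta,a)-\sx_t(m',\zeta,a)|\le C\int_0^t\W(m_s,m'_s)ds,\label{eq:x}\\
|F(m,\zeta,a)-F(m',\zeta,a)|\le C(w+\|m\|+\|m'\|)\Big(\int_0^T\W(m_t,m'_t)dt+\W(m_T,m'_T)\Big).\label{eq:F}
\end{gather}
Finally, if $S$ is the average of $n$ i.i.d.\ nonnegative variables with second moment at most $C$, then
\begin{equation}\label{eq:good}
\E\big[(1+S)\mathbf 1_{\{S>\E S+1\}}\big]\le(2+\E S)\operatorname{Var}S\le C/n.
\end{equation}

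\section{Formulation of the $N$-player game}\label{sec:N}

Let $(\Omega^1,\Prob^1)$ be the canonical space of independent noises $\zeta^i=(\xi^i,W^i)$, and $(\mathcal F^N_t)$ the augmented filtration of $\zeta^1,\dots,\zeta^N$. The set $\A_N$ of open loop strategies consists of the $A$-valued progressively measurable processes for this filtration.

A \emph{recommendation profile} $\Lambda^N$ is given by a Polish probability space $(\Omega^0,\mathcal F^0,\Prob^0)$ and $A$-valued processes $\lambda^1,\dots,\lambda^N$ on $(\Omega,\Prob)=(\Omega^0\times\Omega^1,\Prob^0\otimes\Prob^1)$, progressively measurable for the augmentation of $(\mathcal F^0\otimes\mathcal F^N_t)$. The mediator draws $\omega_0$ and recommends $\lambda^i(\omega_0,\cdot)\in\A_N$ to player $i$. By \cite[Appendix C]{CCF}, these are the admissible profiles of that paper. We always work with Borel versions of strategies. If all players commit, their states and costs are
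\[
X^i=\sx(\mu^N,\zeta^i,\lambda^i),\qquad\mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t},\qquad\J^N_i(\Lambda^N)=\E F(\mu^N,\zeta^i,\lambda^i).
\]
Write $\J^N_i(\Lambda^{N,-i},\beta)$ for the cost of player $i$ in the system where $\lambda^i$ is replaced by $\beta\in\A_N$.

\begin{definition}
The \emph{regret} of $\Lambda^N$ is
\[\Reg_N(\Lambda^N)=\max_i\sup_{\beta\in\A_N}\big(\J^N_i(\Lambda^N)-\J^N_i(\Lambda^{N,-i},\beta)\big).\]
The profile is an \emph{$\eps$-CCE} if $\Reg_N(\Lambda^N)\le\eps$, and an \emph{exact CCE} if $\Reg_N(\Lambda^N)\le0$. Its \emph{outcome} is the pair formed by the law of $\mu^N$ and the average cost $\bar\J^N=\frac1N\sum_i\J^N_i(\Lambda^N)$.
\end{definition}

The regret can be negative, because a deviating player does not see $\omega_0$.

Let $w_i$ be the weight of $\zeta^i$ and $\bar w^2=\frac1N\sum_iw_i^2$. By \eqref{eq:x} and Gronwall's lemma, any controls give $\|\mu^N\|\le C\bar w$ and $|X^i_t|\le C(w_i+\bar w)$. Suppose that one player deviates, and let $\Delta_t^2$ be the average over the players of the squared change in their state. The other controls stay the same and $A$ is bounded, so $\Delta_t^2\le C\int_0^t\Delta_s^2ds+C/N$. The empirical flow thus moves by at most $CN^{-1/2}$, and \eqref{eq:F} yields
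\begin{equation}\label{eq:dev}
\big|\J^N_i(\Lambda^{N,-i},\beta)-\E F(\mu^N,\zeta^i,\beta)\big|\le CN^{-1/2},\qquad\beta\in\A_N,
\end{equation}
where $\mu^N$ is the flow \emph{without} deviation.

\section{Formulation of the mean field game}\label{sec:mf}

Let $\A$ be the set of $A$-valued processes on the canonical space of a single noise $\zeta$ that are progressively measurable for its augmented filtration. A \emph{correlated flow} $(\Lambda,\mu)$ is given by a Polish probability space $(\Omega^0,\Prob^0)$, a random variable $\mu:\Omega^0\to\mathcal C(\cP^2)$, and an $A$-valued process $\lambda(\omega_0,\zeta)$ on the product space, progressively measurable as above. Set
\[
X=\sx(\mu,\zeta,\lambda),\qquad\J(\Lambda,\mu)=\E F(\mu,\zeta,\lambda),\qquad\J(\beta,\mu)=\E F(\mu,\zeta,\beta),\quad\beta\in\A.
\]

\begin{definition}
The correlated flow is \emph{consistent} if $\mu_t=\Prob(X_t\in\cdot\mid\mu)$ a.s.\ for every $t$. Its \emph{regret} is $\Reg(\Lambda,\mu)=\J(\Lambda,\mu)-\inf_{\beta\in\A}\J(\beta,\mu)$, and its \emph{outcome} is the pair formed by the law of $\mu$ and $\J(\Lambda,\mu)$. A \emph{coarse correlated solution} is a consistent correlated flow with $\Reg(\Lambda,\mu)\le0$.
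\end{definition}

Outcomes of either game are compared through
\[
\dist\big((\rho,z),(\rho',z')\big)=|z-z'|+\inf\,\sup_{t\in[0,T]}\E\,\W(m_t,m'_t),
\]
where the infimum is over couplings $(m,m')$ of $\rho$ and $\rho'$. The triangle inequality follows by gluing couplings. We also apply $\dist$ to profiles and correlated flows, meaning their outcomes.

Let $(\Lambda,\mu)$ be consistent. Given $\mu=m$, the noise keeps its law and $X_t$ has law $m_t$. By \eqref{eq:x} and Gronwall's lemma, $\|m\|\le C$ and $\sup_t|X_t|\le Cw$. Hence there is $M$, depending only on the data, such that $\mu$ belongs a.s.\ to
\[
\cM=\{m\in\mathcal C(\cP^2):m_t\in\cP_M\text{ for all }t\},\qquad\text{where }\cP_M=\{m\in\cP^p:\langle|x|^p,m\rangle\le M\}.
\]
In particular, costs and regrets of consistent correlated flows are bounded.

\section{Approximate $N$-player coarse correlated equilibria}\label{sec:approx}

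Our main result says that the two games have the same outcomes and regrets, up to an error of order $r_N$.

\begin{theorem}\label{thm:main}
There is a constant $C_0$ such that the following holds for every $N\ge2$.
\begin{enumerate}[label=(\roman*)]
\item For every consistent correlated flow $(\Lambda,\mu)$ there is a recommendation profile $\Lambda^N$ with
\[\Reg_N(\Lambda^N)\le\Reg(\Lambda,\mu)+C_0r_N,\qquad\dist\big(\Lambda^N,(\Lambda,\mu)\big)\le C_0r_N.\]
\item For every recommendation profile $\Lambda^N$ there is a consistent correlated flow $(\Lambda,\mu)$ with
\[\Reg(\Lambda,\mu)\le\Reg_N(\Lambda^N)+C_0r_N,\qquad\dist\big(\Lambda^N,(\Lambda,\mu)\big)\le C_0r_N.\]
\end{enumerate}
\end{theorem}

For a coarse correlated solution, part (i) gives \cite[Theorem 5.1]{CCF} with $\eps_N=C_0r_N$. We prove it first. For part (ii), we construct the correlated flow in Section \ref{sec:constr} and estimate its regret in Section \ref{sec:proofii}.

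\subsection{Proof of Theorem \ref{thm:main}(i)}

As in \cite[Section 5.1]{CCF}, the mediator draws $\mu$, then draws $\omega_0^1,\dots,\omega_0^N$ independently from the conditional law of $\omega_0$ given $\mu$, and recommends $\lambda^i=\lambda(\omega^i_0,\zeta^i)$.

Put $Y^i=\sx(\mu,\zeta^i,\lambda^i)$. Given $\mu$, the variables $Y^i_t$ are i.i.d.\ with law $\mu_t\in\cP_M$. By Lemma \ref{lem:emp}(a), their empirical measure $\hat m_t$ satisfies $\E\W^2(\hat m_t,\mu_t)\le Cr_N^2$. By \eqref{eq:x},
\[\W^2(\mu^N_t,\hat m_t)\le\frac1N\sum_i|X^i_t-Y^i_t|^2\le C\int_0^t\W^2(\mu^N_s,\mu_s)ds.\]
Gronwall's lemma gives $\sup_t\E\W^2(\mu^N_t,\mu_t)\le Cr_N^2$. From \eqref{eq:F}, \eqref{eq:dev} and the Cauchy--Schwarz inequality we get
\[
|\J^N_i(\Lambda^N)-\J(\Lambda,\mu)|\le Cr_N,\qquad\J^N_i(\Lambda^{N,-i},\beta)\ge\E F(\mu,\zeta^i,\beta)-Cr_N
\]
for all $i$ and $\beta\in\A_N$. The noises $\zeta^j$, $j\ne i$, are independent of $(\mu,\zeta^i)$, and freezing them turns $\beta$ into an element of $\A$. Therefore $\E F(\mu,\zeta^i,\beta)\ge\inf_{\beta'\in\A}\J(\beta',\mu)$, and (i) follows.\qed

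\subsection{Construction of the correlated flow}\label{sec:constr}

Fix $\Lambda^N$, with its space $(\Omega,\Prob)$, controls $\lambda^i$ and states $X^i$. The mean field mediator draws $\omega\in\Omega$ and independent uniform variables $U_0,\dots,U_{N-1}$. The representative player has a noise $\zeta=(\xi,W)$ independent of all these. Write $\E^\omega$ for expectation over $(U_0,\dots,U_{N-1},\zeta)$ with $\omega$ fixed, and $\E$ for the full expectation. Let $t_k=kT/N$.

For fixed $\omega$ we construct a process $Y$, starting from $Y_0=\xi$, and denote by $\mu_t(\omega)$ the law of $Y_t$ given $\omega$. Suppose $Y$ is defined up to time $t_k$. Take an optimal coupling of $\mu_{t_k}$ and $\mu^N_{t_k}$, and split the mass of each atom of $\mu^N_{t_k}$ equally among the players located there. Disintegrating and sampling with $U_k$, we obtain a label $I^k\in\{1,\dots,N\}$ that is a function of $(\omega,Y_{t_k},U_k)$, is uniform given $\omega$, and satisfies
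\begin{equation}\label{eq:label}
\E^\omega\big|Y_{t_k}-X^{I^k}_{t_k}\big|^2=\W^2(\mu_{t_k},\mu^N_{t_k}).
\end{equation}
For $t\in[t_k,t_{k+1})$ put $I_t=I^k$ and $\lambda_t=\lambda^{I_t}_t(\omega)$. Extend $Y$ to $[t_k,t_{k+1}]$ by solving the McKean--Vlasov equation
\[dY_t=b(t,Y_t,\mu_t,\lambda_t)dt+dW_t,\]
which is well posed by (A.4). Finally, set $I_T=I^{N-1}$ and $\lambda_T=\lambda_T^{I_T}(\omega)$.

Optimal couplings can be chosen as a measurable function of their marginals \cite[Corollary 5.22]{Villani}, and Picard iteration preserves measurability. So all these objects are measurable in $\omega$. Moreover, $\lambda_t$ depends on $\zeta$ only through $\xi$ and $(W_s)_{s\le t}$. We have thus defined a correlated flow $(\Lambda,\mu)$ with state $Y$. It is consistent, because $\mu_t=\Prob(Y_t\in\cdot\mid\omega)$ and $\mu$ is a function of $\omega$. The recommended controls take values in $A$, which is why Assumption B is not needed.

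The two key estimates are proved in Appendices \ref{app:shadow} and \ref{app:lln}.

\begin{proposition}\label{prop:shadow}
For every $t\in[0,T]$, $\ \E\W^2(\mu_t,\mu^N_t)\le\E|Y_t-X^{I_t}_t|^2\le Cr_N^2$.
\end{proposition}

\begin{proposition}\label{prop:lln}
For $\beta\in\A$ put $F_\beta(m,\zeta)=F(m,\zeta,\beta(\zeta))$ and $\bar F_\beta(m)=\E F_\beta(m,\zeta)$. Then, with $C$ independent of $\beta$,
\[\E\sup_{m\in\cM}\Big(\frac1N\sum_{i=1}^NF_\beta(m,\zeta^i)-\bar F_\beta(m)\Big)\le Cr_N.\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}(ii)}\label{sec:proofii}

Since $I_t$ is uniform given $\omega$,
\[\bar\J^N=\E\Big[\int_0^Tf(t,X^{I_t}_t,\mu^N_t,\lambda_t)dt+g(X_T^{I_T},\mu^N_T)\Big].\]
The cost $\J(\Lambda,\mu)$ is the same expression with $(Y_t,\mu_t)$ in place of $(X^{I_t}_t,\mu^N_t)$. By (A.6) and Proposition \ref{prop:shadow}, $|\bar\J^N-\J(\Lambda,\mu)|\le Cr_N$. The bound on $\dist$ follows.

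Let $\beta\in\A$, and consider for each $i$ the deviation $\beta(\zeta^i)\in\A_N$. We use in turn the definition of $\Reg_N$, then \eqref{eq:dev}, \eqref{eq:F} and Proposition \ref{prop:shadow}, and then Proposition \ref{prop:lln}:
\begin{align*}
\bar\J^N-\Reg_N(\Lambda^N)&\le\frac1N\sum_i\J^N_i(\Lambda^{N,-i},\beta(\zeta^i))\\
&\le\E\Big[\frac1N\sum_iF_\beta(\mu,\zeta^i)\Big]+Cr_N\le\E\bar F_\beta(\mu)+Cr_N.
\end{align*}
The last step holds although $\mu$ depends on $\zeta^1,\dots,\zeta^N$, because $\mu\in\cM$ a.s. As $\E\bar F_\beta(\mu)=\J(\beta,\mu)$ and $\beta$ is arbitrary, (ii) follows.\qed

\medskip
Under the convexity assumption, we can identify all limits of approximate equilibria. Below, convergence of laws of flows refers to the second term of $\dist$.

\begin{corollary}\label{cor:limits}
Let Assumption B hold. For any $\eps_N$-CCEs with $\eps_N\to0$, the laws of $\mu^N$ are relatively compact. The limit points of such sequences are exactly the laws of the flows of coarse correlated solutions.
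\end{corollary}

\begin{proof}
Every solution is a limit by Theorem \ref{thm:main}(i). For the rest we use three facts from \cite[Section 6 and Appendix E]{CCF}. First, the joint laws of state, relaxed control and flow that satisfy the consistency condition form a set $\mathcal K$, which is compact for the $2$-Wasserstein distance and contains the laws induced by consistent correlated flows. Second, the expected cost is continuous on $\mathcal K$. Third, under Assumption B, each element of $\mathcal K$ can be replaced by a consistent correlated flow with the same law of $\mu$ and no larger cost.

By Theorem \ref{thm:main}(ii), the given profiles are within $C_0r_N$ of consistent correlated flows with regret at most $\eps_N+C_0r_N$. Take a limit point of the latter in $\mathcal K$. Each $\bar F_\beta$ is Lipschitz on $\cM$ by \eqref{eq:F}, so the limit cost is at most $\inf_\beta\E\bar F_\beta(\mu)$. The third fact now gives a coarse correlated solution.
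\end{proof}

\section{Exact $N$-player coarse correlated equilibria}\label{sec:exact}

Define the \emph{margin} of the MFG by
\[v=\sup\{-\Reg(\Lambda,\mu):(\Lambda,\mu)\text{ consistent}\}.\]
It is the counterpart, for strict controls, of the value of the auxiliary zero-sum game of \cite[Section 6.1]{CCF}. Under Assumption B, the existence theorem of \cite{CCF} gives $v\ge0$. Strict positivity removes the approximation error.

\begin{theorem}\label{thm:exact}
Suppose that $v>0$, and let $N$ satisfy $2C_0r_N\le v$. Then the $N$-player game has exact CCEs. The set of their outcomes and the set of outcomes of coarse correlated solutions are at Hausdorff distance at most $Cr_N/v$ for $\dist$. In particular, every coarse correlated solution is a limit of exact CCEs.
\end{theorem}

\begin{proof}
We mix with a strictly feasible point, as is usual under a Slater condition. Choose a consistent $(\Lambda^\circ,\mu^\circ)$ with regret at most $-v/2$; it is a solution. Put $\delta=2C_0r_N/v\le1$. Given a consistent $(\Lambda,\mu)$, let the mediator use $(\Lambda^\circ,\mu^\circ)$ with probability $\delta$, and $(\Lambda,\mu)$ otherwise. The resulting correlated flow $(\Lambda^\delta,\mu^\delta)$ is consistent, by the tower property. It lies within $C\delta$ of $(\Lambda,\mu)$, since flows and costs are bounded. The costs of committing and of each deviation are affine in $\delta$, so
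\[\Reg(\Lambda^\delta,\mu^\delta)\le(1-\delta)\Reg(\Lambda,\mu)-C_0r_N.\]

If $(\Lambda,\mu)$ is a solution, Theorem \ref{thm:main}(i) applied to $(\Lambda^\delta,\mu^\delta)$ gives a profile with $\Reg_N\le0$. Conversely, if $\Lambda^N$ is an exact CCE, Theorem \ref{thm:main}(ii) gives $(\Lambda,\mu)$ with regret at most $C_0r_N$, and then $(\Lambda^\delta,\mu^\delta)$ is a solution. In both cases the outcomes are within $C_0r_N+C\delta\le Cr_N/v$, since $v\le C$.
\end{proof}

\begin{remark}[When the margin is positive]\label{rem:v}
Suppose that two solutions, classical or coarse correlated, have flows $\mu^1,\mu^2$ such that $\J(\cdot,\mu^1)$ and $\J(\cdot,\mu^2)$ have no common minimizing sequence in $\A$. Their mixture with equal weights then has negative regret, so $v>0$.

The example of \cite[Section 7]{CCF} has $d=1$, $\nu=\delta_0$, $A=[a_-,a_+]$ with $a_-<0<a_+$, $b=a$, $f=0$ and cost $g(x,m)=-\gamma x\int y\,m(dy)$ with $\gamma>0$. Let the mediator recommend to the whole population one constant action, drawn from the centred law on $\{a_-,a_+\}$. Every deviation costs $0$, while commitment costs $\gamma T^2a_-a_+<0$. Hence $v>0$, and all the solutions found there are limits of exact CCEs.
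\end{remark}

\begin{remark}[Optimality of the distance]
The game of Remark \ref{rem:v}, played in the first coordinate of $\R^d$, has $v>0$ for every centred $\nu$. Any $N$-player outcome is at distance at least $\E\W(\mu_0^N,\nu)$ from any consistent one. This is at least $cN^{-1/4}$ if $\nu$ is uniform on two points, and at least $cN^{-1/d}$ if $\nu$ has a bounded density. So the rate in Theorem \ref{thm:exact} is optimal up to a constant for every $d\ne4$.
\end{remark}

\section{Two examples}\label{sec:ex}

We show that, without a positive margin, Theorem \ref{thm:main} cannot be substantially improved.

\subsection{A lower bound for the approximation error}

The following bound applies to every approximating sequence, however it is constructed. Using the distance to a target as a cost follows an example for mean field control in \cite{DDJ}.

\begin{theorem}\label{thm:lower}
For every $d\ge1$ and $\kappa>0$ there are a game satisfying Assumptions A and B and a coarse correlated solution with the following property. If the outcomes of a sequence of $\eps_N$-CCEs converge to its outcome, then for all large $N$
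\[\eps_N\ge c\max\big\{N^{-1/d},\,N^{-1/4}(\log N)^{-\kappa}\big\}.\]
\end{theorem}

\begin{proof}
Take $T=1$, $A=[0,1]$ and $q=4+8\kappa$. Let $\nu$ be proportional to $\sum_{k\ge1}2^{-qk}\delta_{2^ke_1}$, so that $\nu\in\cP^p$ for $4<p<q$. Let $m^*_t$ be the law of $\xi+te_1+W_t$, and set
\[b=ae_1,\qquad f(t,x,m,a)=a\,\W(m,m^*_t),\qquad g=0.\]
Assumptions A and B hold. All costs vanish against $m^*$, so $\lambda\equiv1$, $\mu\equiv m^*$ is a solution.

Consider $\eps_N$-CCEs converging to it, and let $\bar\lambda_t=\frac1N\sum_i\lambda^i_t$. Comparing means at time $1$ gives $\E\int_0^1(1-\bar\lambda_t)dt\le\E\W(\mu_1^N,m_1^*)\to0$. The deviation $\beta\equiv0$ costs nothing, so
\[\eps_N\ge\E\int_0^1\bar\lambda_t\,\W(\mu^N_t,m^*_t)dt.\]
If $\inf_{t\ge1/2}\W(\mu^N_t,m^*_t)\ge s_N$ with probability at least $1/4$, it follows that $\eps_N\ge s_N(1/8-o(1))$. We give two admissible choices of $s_N$.

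For $t\ge1/2$ the density of $m^*_t$ is uniformly bounded. Any $N$ balls of radius $cN^{-1/d}$ therefore carry at most half of its mass, for small $c$. So $s_N=cN^{-1/d}$ is admissible.

Next, let $K$ be a large constant and $R$ a power of two in $[K\sqrt{\log N},2K\sqrt{\log N})$. Put $S=\{x_1>3R/2\}$ and $\pi=\nu(S)\asymp R^{-q}$. The atoms of $\nu$ are at distance at least $R/2$ from $\partial S$. By Gaussian tail bounds, $|m^*_t(S)-\pi|\le1/N$ for all $t$. For the same reason, with probability at least $1-1/N$, no player ever comes within $R/4$ of $\partial S$, whatever the controls. On that event,
\[\W^2(\mu^N_t,m^*_t)\ge(R/4)^2\big(|\mu^N_0(S)-\pi|-1/N\big)\qquad\text{for all }t.\]
Since $N\pi\to\infty$, the central limit theorem gives $|\mu^N_0(S)-\pi|\ge\sqrt{\pi/N}$ with probability at least $0.3$ for large $N$. So $s_N=cR^{1-q/4}N^{-1/4}\asymp N^{-1/4}(\log N)^{-\kappa}$ is admissible too.
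\end{proof}

\subsection{A game without exact equilibria}

\begin{theorem}\label{thm:none}
There is a game with $d=3$, satisfying Assumptions A and B, that has no exact CCE for any $N\ge2$.
\end{theorem}

The corresponding MFG does have a solution, by \cite[Theorem 6.1]{CCF}. In the example the players bet on each other's positions. The bets are pairwise zero-sum, which makes CCEs rigid, as in polymatrix games \cite{CCDP}. An equilibrium must hide every position perfectly, and no open loop recommendation can do so against all deviations.

\begin{proof}
\emph{Step 1: the game.} Let $T=2$, $\nu=\delta_0$, $A=[-1,1]^3$ and $x=(y,z,u)$. With $H(m)=\frac1\pi\arctan\langle u,m\rangle\in(-\frac12,\frac12)$, set
\[b_1=a_1+(1-a_1^2)H(m),\qquad b_2=a_2+\frac z{1+z^2},\qquad b_3=a_3.\]
For each $m$, the map $a_1\mapsto b_1$ is an increasing bijection of $[-1,1]$. The function $\theta(r)=\cos(2\pi r/3)-\cos(4\pi r/3)$ satisfies
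\begin{equation}\label{eq:theta}
\theta(r-1)+\theta(r)+\theta(r+1)=0,\qquad r\in\R.
\end{equation}
It equals $(1-\cos(2\pi r/3))(1+2\cos(2\pi r/3))$, so on $[-1,1]$ it is nonnegative and vanishes exactly at $0$ and $\pm1$. Let $\chi$ be smooth, positive on $(1,2)$ and zero elsewhere, and put $k(t,y)=\chi(t)\theta(y/t)$. Take $g=0$ and
\[
f(t,x,m,a)=-\langle\arctan z,m\rangle\Big(\partial_tk+b_1\partial_yk+\tfrac12\partial^2_yk\Big)(t,y)-\frac{a_2}{1+z^2}\,\langle k(t,\cdot),m\rangle .
\]
The derivatives of $k$ involved, and their $y$-derivatives, are $O(1+|y|)$, so Assumptions A hold. For fixed $(t,x,m)$, the pair $(b,f)$ is an affine function of $(b_1,a_2,a_3)\in[-1,1]^3$, so Assumption B holds.

Write $X^j=(Y^j,Z^j,U^j)$, and let $B^j$ be the first component of $W^j$. Under any controls $\alpha^j$, the drift of $\arctan Z^j$ is $\sigma^j=\alpha^j_2/(1+(Z^j)^2)$. It\^o's formula for $\arctan(Z^j_t)k(t,Y^i_t)$, which vanishes at $t=0$ and $t=2$, shows that the cost of player $i$ is
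\begin{equation}\label{eq:bets}
\frac1N\sum_{j\ne i}\E\int_0^2\big(\sigma^j_t\,k(t,Y^i_t)-\sigma^i_t\,k(t,Y^j_t)\big)dt.
\end{equation}
In particular, the costs sum to zero.

\smallskip\noindent\emph{Step 2: no bet can be profitable.} Suppose that $\Lambda^N$ is an exact CCE. Fix $i$ and $e\in\{-1,1\}$, and consider deviations $\beta$ of player $i$ with $\beta_3\equiv e$. The process $H^e_t=H(\mu^N_t)$ of the deviated system, and the states of the other players, do not depend on $\beta_1$ and $\beta_2$. For these states define
\[K_t=\sum_{j\ne i}\int_{\Omega^0}k(t,Y^j_t)\,d\Prob^0,\]
a continuous $(\mathcal F^N_t)$-adapted process on $\Omega^1$. Choose $\beta_2=\operatorname{sign}K$.

Consider three choices of $\beta_1$: the constant $1$, the constant $-1$, and a deterministic control alternating between $\pm1$ on intervals of length $1/n$. They give $Y^i_t=B^i_t+t$, $Y^i_t=B^i_t-t$ and $Y^i_t=B^i_t+O(1/n)$. Average the three equilibrium inequalities and let $n\to\infty$. By \eqref{eq:theta} the first term of \eqref{eq:bets} disappears. As $Z^i$ does not depend on $\omega_0$, we obtain
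\[\J^N_i(\Lambda^N)\le-\frac1N\,\E\int_0^2\frac{|K_t|}{1+(Z^i_t)^2}\,dt\le0.\]
The costs sum to zero, so they all vanish. Hence $K\equiv0$ a.s., for every $i$ and $e$.

\smallskip\noindent\emph{Step 3: the law of the displacement.} Take $i=1$ and fix $e$. The processes $D^j=Y^j-B^j$ start at $0$ and are $1$-Lipschitz in time. For $t\in(1,2)$ and $\eta=(\eta_j)_{j\ge2}\in\R^{N-1}$, put
\[\Phi_t(\eta)=\sum_{j\ge2}\int_{\Omega^0}\theta\big((\eta_j+D^j_t)/t\big)\,d\Prob^0.\]
Step 2 gives $\Phi_t(B_t)=0$, where $B=(B^j)_{j\ge2}$. For $1<s<t<2$ we have $|\Phi_t(\eta)-\Phi_s(\eta)|\le C_N(1+|\eta|)(t-s)$, and therefore $|\Phi_s(B_t)|\le C_N(1+|B_t|)(t-s)$. The function $\Phi_s$ is continuous and $\mathcal F^N_s$-measurable, and $B_t$ has a positive density given $\mathcal F^N_s$. So the same bound holds a.s.\ with any $\eta$ in place of $B_t$. Letting $t\downarrow s$ gives $\Phi_s\equiv0$ a.s.

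Write $D$ for the displacement of player $2$. Taking $\eta=0$ shows that $D_s\in\{-s,0,s\}$ a.s. The lowest Fourier coefficient of $\Phi_s$ in $\eta_2$ vanishes, so $\E\cos(2\pi D_s/(3s))=0$. This means that $\Prob(D_s=0)=1/3$. By continuity, $D_s/s$ is a.s.\ constant on $(1,2)$.

\smallskip\noindent\emph{Step 4: contradiction.} Let $a_t$ be the first component of the control recommended to player $2$; it does not depend on $e$. We have $D_s=\pm s$ on $(1,2)$ if and only if $a_t=\pm1$ for a.e.\ $t\in[0,2]$. Up to null sets, the remaining event $\{D=0\text{ on }(1,2)\}$ is thus the same for both values of $e$, and it has probability $1/3$. On it,
\[a_t+(1-a_t^2)H^{1}_t=0=a_t+(1-a_t^2)H^{-1}_t\qquad\text{for a.e.\ }t\in(1,2).\]
This forces $|a_t|<1$ and then $H^1_t=H^{-1}_t$. But changing $e$ from $-1$ to $1$ increases $\langle u,\mu^N_t\rangle$ by $2t/N$, so $H^1_t>H^{-1}_t$.
\end{proof}

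\appendix

\section{Test functions and empirical measures}

Let $\cH$ be the set of $\psi\in C^1(\R^d)$ with $\psi(0)=0$, $|\nabla\psi(0)|\le1$ and $\nabla\psi$ $1$-Lipschitz. Fix a smooth $\eta$ equal to $1$ on $\{|x|\le1\}$ and to $0$ on $\{|x|\ge2\}$. The functions $\eta_0=\eta$ and $\eta_n=\eta(2^{-n}\cdot)-\eta(2^{1-n}\cdot)$, $n\ge1$, sum to one. Let $\varrho$ be an even smooth probability density supported in $\{|x|\le1/4\}$, and $\varrho_\eps=\eps^{-d}\varrho(\cdot/\eps)$. For $\psi\in\cH$ and $\eps\in(0,1]$, define
\[
\psi_n(x)=4^{-n}(\eta_n\psi)(2^nx),\qquad S_\eps\psi(x)=\sum_{n\ge0}4^n(\psi_n*\varrho_\eps)(2^{-n}x).
\]
The $\psi_n$ are supported in $\{|x|\le2\}$ and bounded in $W^{2,\infty}$, uniformly in $n$ and $\psi$. For $n\ge1$, the $n$-th term is supported in $\{2^{n-2}\le|x|\le2^{n+2}\}$. Hence $S_\eps\psi$ is smooth, its derivatives of order at least two are bounded, and
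\begin{equation}\label{eq:S}
|S_\eps\psi-\psi|\le C\eps^2(1+|x|^2),\qquad|\nabla S_\eps\psi-\nabla\psi|\le C\eps(1+|x|),\qquad|\nabla^2S_\eps\psi|\le C.
\end{equation}

\begin{lemma}\label{lem:dual}
Let $|m|_2,|m'|_2\le K$, $D=\W(m,m')$ and $\eps\in(0,1]$. There is $\psi\in\cH$ such that $\varphi=S_\eps\psi$ satisfies
\[c_KD^2\le\langle\varphi,m'-m\rangle+C_K\eps^2,\qquad\|\nabla\varphi\|_{L^2(m)}\le C_K(D+\eps).\]
\end{lemma}

\begin{proof}
Let $\pi(dy,dx)$ be an optimal coupling of $m$ and $m'$. There is a proper lower semicontinuous convex function $\phi$ with $x\in\partial\phi(y)$ for $\pi$-a.e.\ $(y,x)$ \cite[Theorem 5.10]{Villani}. Its Moreau envelope $e(z)=\inf_y(\phi(y)+|z-y|^2/2)$ is $C^1$, satisfies $\nabla e(x+y)=x$ for these pairs, and $2\nabla e-\mathrm{id}$ is $1$-Lipschitz. Put $\Psi(z)=e(2z)-|z|^2-e(0)$. Then $\nabla\Psi$ is $2$-Lipschitz and $\nabla\Psi(\frac{x+y}2)=x-y$. Integrating along the segment from $y$ to $x$ gives
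\[\Psi(x)-\Psi(y)\ge|x-y|^2\Big(1-2\int_{-1/2}^{1/2}|u|\,du\Big)=\frac12|x-y|^2.\]
Moreover $|\nabla\Psi(y)|\le2|x-y|$. So $\langle\Psi,m'-m\rangle\ge D^2/2$ and $\|\nabla\Psi\|_{L^2(m)}\le2D$. It follows that $|\nabla\Psi(0)|\le2D+2K\le6K$. Take $\psi=\Psi/(2+6K)$ and apply \eqref{eq:S}.
\end{proof}

\begin{lemma}\label{lem:noise}
Let $Z(\varphi)=\int\varphi\,d\sigma_0+\int\nabla\varphi\cdot d\sigma_1$, where $\sigma_0$ and $\sigma_1$ are random signed and vector measures whose total variations integrate $1+|x|^2$. Suppose that
\[\E Z(\varphi)^2\le CN^{-1}\langle\varphi^2,\bar m\rangle,\qquad\varphi\in C_c^\infty(\R^d),\]
for a deterministic $\bar m\in\cP^p$ with $\langle|x|^p,\bar m\rangle\le C$. Then $\E\sup_{\psi\in\cH}|Z(S_{r_N}\psi)|\le Cr_N^2$.
\end{lemma}

\begin{proof}
Put $\eps=r_N$. Choose cutoffs $\tilde\eta_n\in C_c^\infty$ with values in $[0,1]$, equal to $1$ on the support of the $n$-th term of every $S_\eps\psi$, and vanishing on $\{|x|<2^{n-3}\}$ for $n\ge1$. The functions $e_{n,k}(x)=\tilde\eta_n(x)\exp(\mathrm i\,2^{-n}k\cdot x)$ satisfy $\E|Z(e_{n,k})|^2\le C2^{-np}/N$. By Fourier inversion,
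\[Z(S_\eps\psi)=(2\pi)^{-d}\sum_n4^n\int_{\R^d}\hat\psi_n(k)\,\hat\varrho(\eps k)\,Z(e_{n,k})\,dk.\]
The $\psi_n$ are bounded in $H^2$. The Cauchy--Schwarz inequality therefore gives
\[
\E\sup_{\psi\in\cH}|Z(S_\eps\psi)|\le C\sum_n2^{n(2-p/2)}\Big(\frac1N\int_{\R^d}\frac{|\hat\varrho(\eps k)|^2}{(1+|k|^2)^2}\,dk\Big)^{1/2}.
\]
The series converges since $p>4$. The integral is at most $C$, $C(1+|\log\eps|)$ or $C\eps^{4-d}$, according as $d\le3$, $d=4$ or $d\ge5$. In each case the bound is $Cr_N^2$.
\end{proof}

Part (a) of the next lemma is contained in \cite[Theorem 1]{FG}, except for the power of the logarithm when $d=4$.

\begin{lemma}\label{lem:emp}
\begin{enumerate}[label=(\alph*)]
\item If $\hat m$ is the empirical measure of $n$ independent samples from $m\in\cP_M$, then $\E\W^2(\hat m,m)\le Cr_n^2$.
\item For each $n\ge1$ there is a set $\cQ_n\subset\cP^2$, with at most $e^{Cn}$ elements, such that every $m\in\cP_M$ is within $Cr_n$ of $\cQ_n$.
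\end{enumerate}
\end{lemma}

\begin{proof}
(a) On the event $|\hat m|_2^2\le|m|_2^2+1$, apply Lemma \ref{lem:dual} with $\eps=r_n$, and then Lemma \ref{lem:noise} with $Z=\hat m-m$. The complement contributes $C/n$, by \eqref{eq:good}.

(b) Map $x$ to $y=x/(1+|x|)$, round each coordinate of $y$ towards zero to a multiple of $r_n$, and map back. This moves $x$ by at most $Cr_n(1+|x|)^2$, onto a fixed set of at most $Cr_n^{-d}\le Cn$ points. Let $\cQ_n$ consist of the $n$-point empirical measures on this set; there are at most $2^{n+Cn}$ of them. By (a) and the bound on fourth moments, the image of $\hat m$ is within $Cr_n$ of $m$ in expectation, hence for some realization.
\end{proof}

\section{Proof of Proposition \ref{prop:shadow}}\label{app:shadow}

We first separate the unbounded part of the drift. Put $V(t,\cdot)=b(t,\cdot,\delta_0,a_0)*\varrho$ and $\tilde b=b-V$. All spatial derivatives of $V$ of positive order are bounded. The remainder $\tilde b$ is Lipschitz in $(x,m)$ and satisfies $|\tilde b|\le C(1+|m|_2)$.

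Let $\chi^x$ solve $d\chi_u=V(u,\chi_u)du+dB_u$ on $[s,t]$, with $\chi_s=x$ and $B$ a Brownian motion. Set $P_{s,t}\varphi(x)=\E\varphi(\chi^x_t)$. For the smooth functions $\varphi$ used below, $P_{s,t}\varphi$ is smooth in $x$ and solves the backward equation in integrated form, so It\^o's formula applies to it.

\begin{lemma}\label{lem:grad}
Let $|\nabla^2\varphi|\le C$ and $s<t$. Put $h_s=\nabla P_{s,t}\varphi$ and $\ell_s=(P_{s,t}|\nabla\varphi|^{3/2})^{2/3}$. Then $|h_s|\le C\ell_s$ and
\begin{equation}\label{eq:h}
|h_s(x)-h_s(y)|\le C(t-s)^{-1/2}\,|x-y|\,\big(\ell_s(y)+|x-y|\big).
\end{equation}
If $dY_u=(V(u,Y_u)+\gamma_u)du+dW_u$ with $\gamma$ progressively measurable and $|\gamma|\le C$, then
\begin{equation}\label{eq:ell}
\E\,\ell_s(Y_s)^2\le C\,\E|\nabla\varphi(Y_t)|^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $h_s(x)=\E[J(\chi^x)^\top\nabla\varphi(\chi^x_t)]$, where $J(\chi)$ is the value at time $t$ of the solution of $\dot J=\nabla V(u,\chi_u)J$, $J_s=\mathrm{Id}$. The functional $J$ is bounded, and Lipschitz for the uniform norm on paths. This gives $|h_s|\le C\ell_s$. Since $\sup_u|\chi^x_u-\chi^y_u|\le C|x-y|$, it also gives $|h_s(x)-h_s(y)|\le C|x-y|(1+\ell_s(y))$. This implies \eqref{eq:h} when $|x-y|\ge\sqrt{t-s}$.

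Otherwise, put $\tilde\chi_u=\chi^y_u+(x-y)(t-u)/(t-s)$. This process starts at $x$, ends at $\chi^y_t$, and solves the equation of $\chi^x$ with an extra drift bounded by $C|x-y|/(t-s)$. The Girsanov density $\mathcal E$ that removes this drift satisfies $\|\mathcal E-1\|_{L^3}\le C|x-y|/\sqrt{t-s}$. Since $h_s(x)=\E[\mathcal E\,J(\tilde\chi)^\top\nabla\varphi(\chi^y_t)]$, H\"older's inequality gives \eqref{eq:h}.

Finally, let $\mathcal E'$ be the Girsanov density that removes $\gamma$ on $[s,t]$. Its conditional fourth moment given $\mathcal F_s$ is bounded. Hence
\[\ell_s(Y_s)^{3/2}=\E\big[\mathcal E'|\nabla\varphi(Y_t)|^{3/2}\,\big|\,\mathcal F_s\big]\le C\,\E\big[|\nabla\varphi(Y_t)|^2\,\big|\,\mathcal F_s\big]^{3/4},\]
which proves \eqref{eq:ell}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shadow}]
Put $D_s=\W(\mu_s,\mu^N_s)$ and $\delta_s^2=\E^\omega|Y_s-X^{I_s}_s|^2$. Since $I_s$ is uniform given $\omega$, we have $D_s\le\delta_s$. The increments of $Y$ and of each $X^i$ within a grid interval have second moment at most $C/N$. So \eqref{eq:label} gives
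\begin{equation}\label{eq:delta}
\E\delta_s^2\le3e(s)+C/N,\qquad\text{where }e(s)=\sup_{u\le s}\E D_u^2<\infty.
\end{equation}
It remains to show that $e(T)\le Cr_N^2$. Fix $t\in[0,T]$.

\smallskip\noindent\emph{Step 1: the noise of the $N$ players.} On $G=\{\bar w^2\le\E w^2+1\}$ we have $\|\mu^N\|\le K$ for a constant $K$. By \eqref{eq:good}, $\E[D_t^2\mathbf 1_{G^c}]\le C/N$. Define
\[
\gamma^i_s=\tilde b(s,X^i_s,\mu^N_s,\lambda^i_s)\mathbf 1_{\{|\mu^N_s|_2\le K\}},\qquad d\hat X^i_s=\big(V(s,\hat X^i_s)+\gamma^i_s\big)ds+dW^i_s,\quad\hat X^i_0=\xi^i.
\]
Then $|\gamma^i|\le C$, $|\hat X^i_s|\le Cw_i$, and $\hat X^i=X^i$ on $G$. For each $\omega$, define the linear functional
\[
Z(\varphi)=\frac1N\sum_i\Big(\varphi(\hat X^i_t)-\int_0^t\gamma^i_s\cdot\nabla P_{s,t}\varphi(\hat X^i_s)\,ds\Big)-\langle P_{0,t}\varphi,\nu\rangle.
\]
By the formula for $h_s$ above, it has the form required in Lemma \ref{lem:noise}. It involves no stochastic integral, so it can be evaluated at test functions that depend on $\omega$.

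For deterministic $\varphi\in C_c^\infty$, put $y^i_s=P_{s,t}\varphi(\hat X^i_s)$ and $z^i_s=\nabla P_{s,t}\varphi(\hat X^i_s)$. It\^o's formula gives $dy^i_s=z^i_s\cdot(\gamma^i_sds+dW^i_s)$, so that
\[Z(\varphi)=\frac1N\sum_i\Big(y^i_0-\E y^i_0+\int_0^tz^i_s\cdot dW^i_s\Big).\]
The summands are orthogonal in $L^2$. Applying It\^o's formula to $(y^i)^2$, we get
\[\E(y^i_s)^2+\frac12\,\E\int_s^t|z^i_u|^2du\le\E\varphi(\hat X^i_t)^2+C\int_s^t\E(y^i_u)^2du.\]
By Gronwall's lemma, $\E Z(\varphi)^2\le CN^{-1}\langle\varphi^2,\bar m\rangle$, where $\bar m$ is the average of the laws of the $\hat X^i_t$. Lemma \ref{lem:noise} shows that $Z^*=\sup_{\psi\in\cH}|Z(S_{r_N}\psi)|$ satisfies $\E Z^*\le Cr_N^2$.

\smallskip\noindent\emph{Step 2: a pathwise estimate.} Fix $\omega\in G$. Let $\varphi$ be given by Lemma \ref{lem:dual} for $m=\mu_t$, $m'=\mu^N_t$ and $\eps=r_N$, and let $h_s,\ell_s$ be as in Lemma \ref{lem:grad}. Apply It\^o's formula to $P_{s,t}\varphi(Y_s)$ with $\omega$ fixed, and subtract the result from the definition of $Z(\varphi)$. Writing $\bar X_s=X^{I_s}_s$, we find
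\[
\langle\varphi,\mu^N_t-\mu_t\rangle=Z(\varphi)+\int_0^t\E^\omega\Big[\tilde b(s,\bar X_s,\mu^N_s,\lambda_s)\cdot h_s(\bar X_s)-\tilde b(s,Y_s,\mu_s,\lambda_s)\cdot h_s(Y_s)\Big]ds.
\]
Both drifts are bounded and use the same action. So the integrand is at most
\[
C\,\E^\omega\Big[|h_s(\bar X_s)-h_s(Y_s)|+\big(|\bar X_s-Y_s|+D_s\big)|h_s(Y_s)|\Big].
\]
By \eqref{eq:ell} and Lemma \ref{lem:dual}, $(\E^\omega\ell_s(Y_s)^2)^{1/2}\le C\|\nabla\varphi\|_{L^2(\mu_t)}\le C(D_t+r_N)$. Together with \eqref{eq:h} and the Cauchy--Schwarz inequality, this yields
\[cD_t^2\le Z^*+Cr_N^2+C\int_0^t(t-s)^{-1/2}\big(\delta_s(D_t+r_N)+\delta_s^2\big)ds.\]
Young's inequality absorbs $D_t$ into the left-hand side. Thus, on $G$,
\[D_t^2\le C\Big(Z^*+r_N^2+\int_0^t(t-s)^{-1/2}\delta_s^2\,ds\Big).\]

\smallskip\noindent\emph{Step 3: conclusion.} Take expectations, and use Step 1 and \eqref{eq:delta}. Since $e$ is nondecreasing, so is its convolution with $s^{-1/2}$, and we obtain
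\[e(t)\le Cr_N^2+C\int_0^t(t-s)^{-1/2}e(s)\,ds.\]
Iterating once gives $e(t)\le Cr_N^2+C\int_0^te(s)ds$. Gronwall's lemma concludes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:lln}}\label{app:lln}

We use the Sudakov--Fernique inequality \cite[Theorem 7.2.11]{Vershynin}: if $(G_m)$ and $(G'_m)$ are centred Gaussian vectors with $\E|G_m-G_{m'}|^2\le\E|G'_m-G'_{m'}|^2$ for all $m,m'$, then $\E\max G_m\le\E\max G'_m$. It serves as a vector contraction principle, in the spirit of \cite{Maurer}. Combined with Gronwall's lemma, it reduces the complexity of the set of flows to that of the measures at a single time.

\smallskip\noindent\emph{Step 1: a Gaussian process on $\cP_M$.} Let $2^K\le N<2^{K+1}$. For $0\le k\le K$ and $m\in\cP_M$, let $q_k(m)$ be the first nearest point to $m$ in a fixed enumeration of the set $\cQ_{2^k}$ of Lemma \ref{lem:emp}. With independent standard Gaussian variables $\gamma_{k,q}$, put
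\[\Gamma(m)=\sum_{k=0}^Kr_{2^k}\,\gamma_{k,q_k(m)}.\]
The bound on $|\cQ_{2^k}|$ and the monotonicity of $n^{1/4}r_n$ give
\begin{equation}\label{eq:Gsup}
\E\sup_{m\in\cP_M}\Gamma(m)\le C\sum_{k\le K}2^{k/2}r_{2^k}\le C\sqrt N\,r_N.
\end{equation}
Suppose that $q_K(m)\ne q_K(m')$, and let $k$ be the first index with $q_k(m)\ne q_k(m')$. Then $\W(m,m')\le Cr_{2^k}$: for $k\ge1$ compare both measures with their common image under $q_{k-1}$, and for $k=0$ use that $\cP_M$ is bounded. Also $\E|\Gamma(m)-\Gamma(m')|^2\ge2r_{2^k}^2$. Hence, for all $m,m'\in\cP_M$,
\begin{equation}\label{eq:Ginc}
\W^2(q_K(m),q_K(m'))\le C\,\E|\Gamma(m)-\Gamma(m')|^2.
\end{equation}

\smallskip\noindent\emph{Step 2: symmetrization.} The set $\cM$ is separable and $F_\beta$ is continuous in $m$. It is therefore enough to bound the maximum over an arbitrary finite subset of $\cM$, to which all maxima below refer. Replacing $m$ by the flow $\bar m_t=q_K(m_t)$ costs at most $Cr_N$, by \eqref{eq:F}. By symmetrization with random signs, and Jensen's inequality to pass from signs to Gaussian variables, it suffices to prove
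\begin{equation}\label{eq:goal}
\E\max_m\sum_{i=1}^N\gamma_i\,F_\beta(\bar m,\zeta^i)\le CNr_N,
\end{equation}
where the $\gamma_i$ are standard Gaussian variables, independent of each other, of the noises and of $\Gamma$.

\smallskip\noindent\emph{Step 3: comparison.} Fix the noises, and write $\E_\gamma$ for expectation over the Gaussian variables. Put $\beta^i=\beta(\zeta^i)$ and $y^i(m)=\sx(\bar m,\zeta^i,\beta^i)$, so that $|y^i_s(m)|\le Cw_i$. With further independent standard Gaussian vectors $\gamma'_i\in\R^d$, define
\[G(s)=\E_\gamma\max_m\sum_iw_i\,\gamma'_i\cdot y^i_s(m).\]
Let $\Phi_i(y,m)$ be scalar or vector valued functions that are $Cw_i$-Lipschitz on the range of $(y^i_s(m),\bar m_s)$, and let $\gamma''_i$ be independent standard Gaussian vectors of the same dimension. By \eqref{eq:Ginc}, the increments of $\sum_i\gamma''_i\cdot\Phi_i(y^i_s(m),\bar m_s)$ are dominated in $L^2$ by those of
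\[C\Big(\sum_iw_i\,\gamma'_i\cdot y^i_s(m)+\sqrt N\,\bar w\,\Gamma(m_s)\Big).\]
The Sudakov--Fernique inequality and \eqref{eq:Gsup} give
\begin{equation}\label{eq:SF}
\E_\gamma\max_m\sum_i\gamma''_i\cdot\Phi_i(y^i_s(m),\bar m_s)\le C\big(G(s)+N\bar w\,r_N\big).
\end{equation}

In the equation for $y^i_t(m)$, the term $\xi^i+W^i_t$ does not depend on $m$ and contributes nothing to $G(t)$. Applying \eqref{eq:SF} with $\Phi_i=w_i\,b(s,\cdot,\cdot,\beta^i_s)$, we get
\[G(t)\le C\int_0^t\big(G(s)+N\bar w\,r_N\big)ds,\]
and hence $G(t)\le CN\bar w\,r_N$. By (A.6), we may also apply \eqref{eq:SF} with $\Phi_i=f(s,\cdot,\cdot,\beta^i_s)$, and with $\Phi_i=g$ at $s=T$. Integrating in time gives
\[\E_\gamma\max_m\sum_i\gamma_i\,F_\beta(\bar m,\zeta^i)\le CN\bar w\,r_N.\]
Since $\E\bar w\le C$, this proves \eqref{eq:goal}.\qed

\end{document}
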